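\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[small]{titlesec}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}

\title{The Pointer of a Monitored Oscillator:\\ A Short Proof by Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A field that monitors the excitation number of a displaced oscillator also heats it. Fraas, Graf and H\"anggli determined the time window in which the pointer reads the initial excitation number, and proved that at long times it follows the time-averaged square of a complex Brownian motion. We give a short, self-contained proof of both results. An auxiliary vacuum field places the pointer and the noise responsible for the heating on one probability space, where a maximal inequality compares them. Only second moments of the quantum observables are used.
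\end{abstract}

\section{Introduction}

What does a pointer record if the quantity it is coupled to is not conserved? Fraas, Graf and H\"anggli \cite{FGH} answered this question for an oscillator whose excitation number $N$ is monitored with strength $\gamma$, and whose Hamiltonian is displaced by an amount $\alpha$. Their answer has two parts. For $\gamma^{-2}\ll t\ll|\alpha|^{-2}\gamma^{-2}$ and $|\alpha|\ll1$ the pointer is a good estimator of $N$ (Prop.~7 there). As $t\to\infty$ the initial state is forgotten, and the rescaled record converges to a functional of Brownian motion (Prop.~8 there). We prove both in full, as Props.~\ref{prop_window} and \ref{prop_limit} below.

The difficulty is the following. The apparatus has two conjugate quadratures. One of them, $P$, is a Brownian motion that drives a classical displacement $z_t$ of the oscillator. The other one, $Q$, is read out, with the result
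\[
\cM_t=Q_t+2\gamma\int_0^t(a+z_s)^*(a+z_s)\,\dd s\,.
\]
At a large time $T$ the term $Y_T=2\gamma\int_0^T|z_s|^2\dd s$, of order $T^2$, dominates. But $Y$ is a function of $P$ and does not commute with $\cM$. The two have no joint distribution, so that a small norm of their difference on the initial state does not suffice to compare their laws.

Our remedy is to measure both quadratures, each with a small error. A beam splitter of angle $\theta$, with vacuum at its other port, gives access to $P$ up to an error $\theta T^{1/2}$ and, simultaneously, to $\cM$ up to an error $\theta^{-1}T^{1/2}$. By a crude estimate the first error changes $Y$ by at most order $\theta T^3$. Both effects are negligible against $T^2$ if
\[
T^{-3/2}\ll\theta\ll T^{-1}\,.
\]
The comparison is then one between ordinary stochastic processes, and a stopping argument makes it uniform in time.

In \cite{FGH} the first result rests on explicit covariance computations (Lemmas 10--13). The second requires a construction of the law of $\cM$ and a proof of its tightness, both by fourth moments and commutator estimates, as well as a factorization of $\ee^{\ii\lambda\cM_t}$ (Lemmas 15--17). None of these steps occurs here. In addition we obtain explicit constants in the first result, and an error bound for the replacement of $\cM$ by $Y$.

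We end with the origin of the ingredients. The model, which is of the type introduced in \cite{HP}, its explicit propagator, the shift identity (\ref{eq_shift}) in the form of a drifted field, and the decomposition (\ref{eq_dec}) all appear in \cite{FGH}. What we use of that paper is derived again. The formula for $\cM_t$ is an input-output relation in the sense of \cite{GC,Ba}. Joint measurements of conjugate observables with adjustable balance go back to Arthurs and Kelly \cite{AK}. Their realization by an auxiliary mode is familiar from heterodyne detection, see e.g.\ \cite{PLS}. The stopping argument is Kolmogorov's, and it applies for the same reason that the innovations of quantum filtering form a martingale \cite{Be,BHJ}. Lemma~\ref{lem_clt} is Lemma~14 of \cite{FGH}, proved here by the usual exponential martingale method. Our contribution is the use of the joint measurement as a coupling. We know of no proof of the two results other than that in \cite{FGH}.

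\section{Definition of the model and results}

Let $a,a^*$ satisfy $[a,a^*]=1$ and act irreducibly on $\cH$. We set
\[
N=a^*a\,,\qquad H=\omega(N-\bar\alpha a-\alpha a^*)\,,\qquad c=\ii\omega-\gamma^2/2\,,\qquad \kappa=\omega\alpha\gamma/c\,,
\]
where $\omega,\gamma>0$ and $\alpha\in\mathbb{C}$. We write $D(z)=\ee^{za^*-\bar za}$ for the Weyl operators and $\cS=\bigcap_k\operatorname{Dom}N^k$ for the Schwartz space. The apparatus is a Bose field $A$ on the Fock space $\cF$ over $L^2(\mathbb{R}_+)$, with vacuum $\Omega$ and quadratures
\[
Q_t=A_t+A_t^*\,,\qquad P_t=-\ii(A_t-A_t^*)\,,\qquad A_t=A(1_{[0,t]})\,.
\]

We work in the Wiener representation \cite[Ch.~IV]{Me}. There $\cF$ is the $L^2$-space of Wiener measure, $\Omega=1$, and $P_t$ is multiplication by the Brownian path $W_t$. Vectors of $\cH\otimes\cF$ are $\cH$-valued functions $\xi(W)$, and $Q_t$ generates Cameron--Martin shifts:
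\begin{equation}\label{eq_shift}
(\ee^{\ii\lambda Q_t}\xi)(W)=\ee^{\lambda W_t-\lambda^2t}\,\xi(W^\lambda)\,,\qquad W^\lambda_s=W_s-2\lambda\min(s,t)\,.
\end{equation}
In particular $Q_t\Omega=-\ii W_t$. Expectations and $L^p$-norms for Wiener measure are denoted by $\E$ and $\|\cdot\|_p$. For every continuous path $W$ starting at $0$ we define
\[
\phi_t=\omega t+\gamma W_t\,,\qquad z_t=\ii\omega\alpha\int_0^t\ee^{\ii\phi_s}\dd s\,,\qquad G_t=\int_0^t\im(\dot{\bar z}_sz_s)\,\dd s\,.
\]
The propagator of the model is the following one.

\begin{proposition}\label{prop_sol}
The unitaries $U_t=\ee^{-\ii\phi_tN}D(z_t)\ee^{-\ii G_t}$ satisfy $U_0=1$ and, on $\cS$,
\[
\dd U_t=-\Bigl(\ii H+\frac{\gamma^2}{2}N^2\Bigr)U_t\,\dd t-\ii\gamma NU_t\,\dd P_t\,.
\]
\end{proposition}

The observables are the excitation number, the record, and the pointer:
\[
N_t=U_t^*NU_t\,,\qquad \cM_t=U_t^*Q_tU_t\,,\qquad \cN_t=\frac{\cM_t}{2\gamma t}\,.
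\]
The initial state is $\Psi=\psi\otimes\Omega$ with $\|\psi\|=1$, and $\langle\,\cdot\,\rangle$ is the expectation in that state.

\begin{proposition}\label{prop_heis}
For $T\ge t$ we have $\cM_t=U_T^*Q_tU_T$. If $\psi\in\cS$, then
\begin{align}
N_t\Psi&=(N+z_ta^*+\bar z_ta+|z_t|^2)\psi\,,\label{eq_N}\\
\cM_t\Psi&=-\ii W_t\psi+2\gamma\int_0^tN_s\Psi\,\dd s\,.\label{eq_M}
\end{align}
\end{proposition}

The first statement provides the law of the record. The process $Q$ is unitarily equivalent to $P$, by the second quantization of a phase factor. Hence $F(Q)$ is defined for every bounded Borel function $F$ on $C[0,T]$, and so is
\[
F(\cM)=U_T^*F(Q)U_T\,.
\]
The law of $\cM$ is the measure $F\mapsto\langle F(\cM)\rangle$ on $C[0,T]$. Its finite-dimensional marginals are the joint spectral measures of the $\cM_t$, so it is the law considered in \cite{FGH}.

\begin{proposition}[Measurement window]\label{prop_window}
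Let $\nu=\langle 2N+1\rangle<\infty$ and
\[
\cE_t=4|\alpha|^2(4+\gamma^2t)\,\nu+16|\alpha|^4\bigl(16+3(\gamma^2t)^2\bigr)\,.
\]
Then, for all $t>0$,
\begin{equation}\label{eq_window}
\|(N_t-N)\Psi\|^2\le\cE_t\,,\qquad \frac{1}{4\gamma^2t}\le\|(\cN_t-N)\Psi\|^2\le\frac{1}{4\gamma^2t}+\cE_t\,.
\end{equation}
If $N\psi=n\psi$, these upper bounds also hold for the variances of $N_t$ and $\cN_t$, and
\begin{equation}\label{eq_means}
0\le\langle N_t\rangle-n\le|\alpha|^2(4+\gamma^2t)\,,\qquad 0\le\langle\cN_t\rangle-n\le|\alpha|^2(4+\gamma^2t/2)\,.
\end{equation}
\end{proposition}

\noindent{\bf Summary.} For bounded $\nu$, the pointer resolves $N$ when $|\alpha|\ll1$ and $\gamma^{-2}\ll t\ll|\alpha|^{-2}\gamma^{-2}$.
\medskip

We turn to long times, where the two observables are close in law to the classical quantities $|z_t|^2$ and $Y_t=2\gamma\int_0^t|z_s|^2\dd s$.

\begin{proposition}[Classical approximation]\label{prop_approx}
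Let $\psi\in\cS$. There is a constant $C=C(\omega,\gamma,\alpha,\psi)$ such that for all $T\ge1$
\begin{align}
|\langle f(N_T)\rangle-\E f(|z_T|^2)|&\le CT^{1/2}\,,\label{eq_appN}\\
|\langle F(\cM)\rangle-\E F(Y)|&\le CT^{7/4}\,,\label{eq_appM}
\end{align}
whenever $f$ on $\mathbb{R}$ and $F$ on $C[0,T]$ (with the supremum norm) are bounded and $1$-Lipschitz.
\end{proposition}

Let $B$ be complex Brownian motion, normalized by $\E|B_t|^2=t$. The arrow $\Rightarrow$ means that the expectations of all bounded continuous functions converge.

\begin{proposition}[Long time limit]\label{prop_limit}
For every normalized $\psi\in\cH$ we have, as $\varepsilon\to0$,
\begin{align}
\varepsilon N_{t/\varepsilon}&\Rightarrow|\kappa|^2|B_t|^2&&\text{for each }t>0\,,\label{eq_limN}\\
\varepsilon^2\cM_{t/\varepsilon}&\Rightarrow2\gamma|\kappa|^2\int_0^t|B_s|^2\dd s&&\text{in }C[0,\tau]\text{, for each }\tau>0\,,\label{eq_limM}\\
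\varepsilon\cN_{t/\varepsilon}&\Rightarrow\frac{|\kappa|^2}{t}\int_0^t|B_s|^2\dd s&&\text{in }C(I)\,,\label{eq_limP}
\end{align}
where $I\subset(0,\infty)$ is any compact interval.
\end{proposition}

\begin{remark}
Since $\cN_0$ is undefined, $I$ cannot contain $0$. The form of the limit that includes the origin is (\ref{eq_limM}), as in Sect.~5 of \cite{FGH}.
\end{remark}

\section{Proofs of identities}

The operators $\ee^{\ii\varphi N}$ and $D(z)$ preserve $\cS$ and act on it smoothly in $\varphi$ and $z$. This justifies the differentiations below, which are carried out for a fixed path. We recall that
\[
\ee^{\ii\varphi N}a^*\ee^{-\ii\varphi N}=\ee^{\ii\varphi}a^*\,,\qquad D(z)^*aD(z)=a+z\,,\qquad D(z+w)=\ee^{\ii\im(\bar wz)}D(w)D(z)\,.
\]

\begin{proof}[Proof of Prop.~\ref{prop_sol}]
Let $V_t=D(z_t)\ee^{-\ii G_t}$ and $K=\ii\omega(\alpha a^*+\bar\alpha a)$. The derivative of $G_t$ cancels that of the Weyl phase, whence
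\begin{equation}\label{eq_V}
\dot V_t=(\dot z_ta^*-\dot{\bar z}_ta)V_t=\ee^{\ii\phi_tN}KU_t\,.
\end{equation}
It\^o's formula, applied to the components of $U_t\psi=\ee^{-\ii\phi_tN}V_t\psi$ in the eigenbasis of $N$, gives
\[
\dd U_t=\bigl(-\ii N\dd\phi_t-\tfrac12\gamma^2N^2\dd t+K\dd t\bigr)U_t\,.
\]
This is the claim, because $-\ii H=-\ii\omega N+K$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop_heis}]
Eq.~(\ref{eq_N}) follows from $N_t=D(z_t)^*ND(z_t)$. Next fix $t$, and let a superscript $\lambda$ denote evaluation on the path $W^\lambda$ of (\ref{eq_shift}). For $\chi,\psi\in\cS$ the function
\[
s\mapsto(U_s\chi,U_s^\lambda\psi)=\bigl(V_s\chi,\ee^{2\ii\gamma\lambda\min(s,t)N}V_s^\lambda\psi\bigr)
\]
is piecewise $C^1$. By (\ref{eq_V}) its derivative is
\[
(KU_s\chi,U_s^\lambda\psi)+(U_s\chi,KU_s^\lambda\psi)+2\ii\gamma\lambda1_{\{s<t\}}(U_s\chi,NU_s^\lambda\psi)\,.
\]
The first two terms cancel, since $K$ is skew-symmetric. Thus, for $T\ge t$,
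\[
U_T^*U_T^\lambda\psi=\psi+2\ii\gamma\lambda\int_0^tU_s^*NU_s^\lambda\psi\,\dd s\,.
\]
In particular $U_T^*U_T^\lambda$ does not depend on $T\ge t$. By (\ref{eq_shift}) neither does $U_T^*\ee^{\ii\lambda Q_t}U_T$, which is the first claim. Moreover,
\[
\ee^{\ii\lambda\cM_t}\Psi=\ee^{\lambda W_t-\lambda^2t}\Bigl(\psi+2\ii\gamma\lambda\int_0^tU_s^*NU_s^\lambda\psi\,\dd s\Bigr)\,.
\]
The integrand is continuous in $\lambda$. It is also bounded uniformly in $W$, $\lambda$ and $s\le t$, by (\ref{eq_N}) and $|z_s|\le\omega|\alpha|s$. By dominated convergence the right side is differentiable in $\cH\otimes\cF$ at $\lambda=0$. Stone's theorem now gives $\Psi\in\operatorname{Dom}\cM_t$ and (\ref{eq_M}).
\end{proof}

\section{Proofs of bounds}

All we need to know about the displacement is that it is a martingale up to a bounded term.

\begin{lemma}\label{lem_z}
Let $J_t=\int_0^t\ee^{\ii\phi_s}\dd W_s$. Then
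\begin{gather}
z_t=\kappa J_t+\frac{\ii\omega\alpha}{c}(\ee^{\ii\phi_t}-1)\,,\qquad \E|J_t-J_s|^4\le3(t-s)^2\,,\label{eq_dec}\\
\E|z_t|^2=2\omega^2|\alpha|^2\re\frac{\ee^{ct}-1-ct}{c^2}\le|\alpha|^2(4+\gamma^2t)\,,\label{eq_z2}\\
\E|z_t|^4\le8|\alpha|^4\bigl(16+3(\gamma^2t)^2\bigr)\,.\label{eq_z4}
\end{gather}
\end{lemma}

\begin{proof}
The decomposition is the integral of $\dd\ee^{\ii\phi_t}=\ee^{\ii\phi_t}(c\,\dd t+\ii\gamma\,\dd W_t)$. For $t\ge s$ let $j_t=J_t-J_s$, so that $\E|j_t|^2=t-s$. By It\^o's formula the drift of $|j_t|^4$ is $4|j_t|^2+2\re(\bar j_t^{\,2}\ee^{2\ii\phi_t})\le6|j_t|^2$, which completes (\ref{eq_dec}). Since $|c|\ge\omega$ we get $|z_t|\le|\alpha|(2+\gamma|J_t|)$, and hence (\ref{eq_z4}). The equality in (\ref{eq_z2}) follows by integrating $\E\ee^{\ii(\phi_s-\phi_r)}=\ee^{c(s-r)}$ over $0\le r\le s\le t$. The inequality follows from $|\ee^{ct}-1|\le2$ and $-2\re c^{-1}=\gamma^2|c|^{-2}$.
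\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop_window}]
Let first $\psi\in\cS$. We have $\|a\psi\|+\|a^*\psi\|\le\sqrt{2\nu}$. So (\ref{eq_N}) and Lemma~\ref{lem_z} give, for $s\le t$,
\[
\|(N_s-N)\Psi\|^2\le4\nu\,\E|z_s|^2+2\,\E|z_s|^4\le\cE_t\,.
\]
By (\ref{eq_M}),
\[
(\cN_t-N)\Psi=-\frac{\ii W_t}{2\gamma t}\psi+\frac1t\int_0^t(N_s-N)\Psi\,\dd s\,.
\]
The two terms have squared norms $(4\gamma^2t)^{-1}$ and at most $\cE_t$. Their scalar product is purely imaginary, because $N_s-N$ is symmetric on $\cS$ for each path. This proves (\ref{eq_window}) on $\cS$.

It also shows that the two vectors in (\ref{eq_window}) depend continuously on $\psi$ in the norm $\|(2N+1)^{1/2}\psi\|$. The bounds therefore extend to all $\psi$ with $\nu<\infty$. (For $\psi\notin\operatorname{Dom}N$ this extension is what defines the two vectors.)

Finally let $N\psi=n\psi$. A variance is at most the mean square deviation from $n$. By (\ref{eq_N}, \ref{eq_M}) we have $\langle N_t\rangle-n=\E|z_t|^2$ and $\langle\cN_t\rangle-n=t^{-1}\int_0^t\E|z_s|^2\dd s$, so (\ref{eq_z2}) yields (\ref{eq_means}).
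\end{proof}

\section{Proof of the limiting regime}

In this section $C$ denotes constants depending only on $\omega,\gamma,\alpha,\psi$.

\begin{proof}[Proof of Prop.~\ref{prop_approx}]
By (\ref{eq_z4}) and (\ref{eq_N}) we have, for $s\le T$ and $T\ge1$,
\begin{equation}\label{eq_basic}
\|z_s\|_4\le CT^{1/2}\,,\qquad \|(N_s-|z_s|^2)\Psi\|\le CT^{1/2}\,.
\end{equation}
For a fixed path $|z_T|^2$ is a number, and the spectral theorem on $\cH$ gives
\[
\bigl|(\psi,f(N_T)\psi)-f(|z_T|^2)\bigr|\le\|(N_T-|z_T|^2)\psi\|\,.
\]
Averaging over the path proves (\ref{eq_appN}). We prove (\ref{eq_appM}) in three steps.

\medskip\noindent\emph{Step 1: The coupling.} Adjoin a second field $A'$, with quadratures $Q'$ and $P'=W'$, on which $U_t$ acts trivially. The state is now $\Psi'=\Psi\otimes\Omega$. For $0<\theta\le1$ set
\[
\tilde W=W\cos\theta-W'\sin\theta\,,\qquad \tilde Q=Q+Q'\cot\theta\,.
\]
The combinations $A\cos\theta-A'\sin\theta$ and $A\sin\theta+A'\cos\theta$ are again two independent Bose fields. The process $\tilde W$ is the $P$-quadrature of the first, and $\tilde Q\sin\theta$ is the $Q$-quadrature of the second. The pair $(\tilde W,\tilde Q\sin\theta)$ is thus unitarily equivalent to $(W,W')$. In particular it has a joint spectral measure on pairs of continuous paths.

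We conjugate that measure by $U_T$. This leaves $\tilde W$ unchanged, because $U_T$ is an operator-valued function of $W$. By Prop.~\ref{prop_heis} it turns $\tilde Q_t$ into
\[
\tilde\cM_t=\cM_t+Q'_t\cot\theta\,,\qquad(t\le T)\,.
\]
In the state $\Psi'$, therefore, $\tilde W$ and $\tilde\cM$ are continuous processes on a common probability space. We denote its measure by $\mathbf P$ and its expectation by $\mathbf E$.

Under $\mathbf P$ the process $\tilde W$ is standard Brownian motion. So if $\tilde z,\tilde Y$ denote $z,Y$ evaluated on $\tilde W$, then $\tilde Y$ has the law of $Y$. The law of $\tilde\cM$ is that of $\cM$ plus $\cot\theta$ times an independent Brownian motion. With $X=\tilde\cM-\tilde Y$ and $\E\sup_{t\le T}|W_t|\le2T^{1/2}$ we conclude that
\begin{equation}\label{eq_couple}
|\langle F(\cM)\rangle-\E F(Y)|\le2T^{1/2}\cot\theta+\mathbf E\sup_{t\le T}|X_t|\,.
\end{equation}

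\medskip\noindent\emph{Step 2: A maximal inequality.} As an operator $\tilde Y_t$ is bounded. By (\ref{eq_M}) and $Q'_t\Omega=-\ii W'_t$,
\begin{equation}\label{eq_X}
X_t\Psi'=-\ii\beta_t\psi+\int_0^t\rho_s\,\dd s\,,\qquad \rho_s=2\gamma(N_s-|\tilde z_s|^2)\Psi'\,.
\end{equation}
Here $\beta=W+W'\cot\theta$ is a Brownian motion of variance $t/\sin^2\theta$. We claim that
\begin{equation}\label{eq_max}
\mathbf P\Bigl(\sup_{t\le T}|X_t|>r\Bigr)\le\frac{b^2}{r^2}\,,\qquad b=\frac{T^{1/2}}{\sin\theta}+\int_0^T\|\rho_s\|\,\dd s\,,
\end{equation}
for all $r>0$. By continuity of the paths it suffices to treat the maximum over a grid $0=t_0<\dots<t_m=T$. Let $\Pi_j$ be the spectral projection of the event that $|X_{t_i}|\le r$ for all $i\le j$. The random variable
\[
X_*=\sum_{j=0}^{m-1}\Pi_j(X_{t_{j+1}}-X_{t_j})
\]
is the value of $X$ at the first grid time at which $|X|>r$, if there is one. Hence
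\[
r^2\,\mathbf P\bigl(\max_j|X_{t_j}|>r\bigr)\le\mathbf E X_*^2=\|X_*\Psi'\|^2\,.
\]

Since $\tilde\cM_t=U_t^*\tilde Q_tU_t$, the projection $\Pi_j$ acts only on the oscillator and on the two fields in $[0,t_j]$. It thus commutes with $\beta_{t_{j+1}}-\beta_{t_j}$, and the vector $\Pi_j\Psi'$ depends only on the paths $W,W'$ up to time $t_j$. By (\ref{eq_X}),
\[
X_*\Psi'=-\ii\sum_j(\beta_{t_{j+1}}-\beta_{t_j})\,\Pi_j\Psi'+\sum_j\Pi_j\int_{t_j}^{t_{j+1}}\rho_s\,\dd s\,.
\]
The terms of the first sum are orthogonal, by independence of the Brownian increments. Their squared norms are at most $(t_{j+1}-t_j)/\sin^2\theta$. The second sum has norm at most $\int_0^T\|\rho_s\|\dd s$. So $\|X_*\Psi'\|\le b$, which proves (\ref{eq_max}). Integration over $r$ gives
\begin{equation}\label{eq_sup}
\mathbf E\sup_{t\le T}|X_t|\le\int_0^\infty\min(1,b^2r^{-2})\,\dd r=2b\,.
\end{equation}

\medskip\noindent\emph{Step 3: The choice of the angle.} The variable $W_u-\tilde W_u$ is a centered Gaussian of variance $2(1-\cos\theta)u\le\theta^2u$. From $|\ee^{\ii x}-\ee^{\ii y}|\le|x-y|$ we get, for $s\le T$,
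\[
\|z_s-\tilde z_s\|_4\le\omega|\alpha|\gamma\int_0^s\|W_u-\tilde W_u\|_4\,\dd u\le C\theta T^{3/2}\,.
\]
Together with (\ref{eq_basic}) this yields
\[
\frac{\|\rho_s\|}{2\gamma}\le\|(N_s-|z_s|^2)\Psi\|+\|z_s-\tilde z_s\|_4\bigl(\|z_s\|_4+\|\tilde z_s\|_4\bigr)\le C(T^{1/2}+\theta T^2)\,.
\]
By (\ref{eq_couple}, \ref{eq_sup}) we obtain
\[
|\langle F(\cM)\rangle-\E F(Y)|\le C\bigl(\theta^{-1}T^{1/2}+T^{3/2}+\theta T^3\bigr)\,.
\]
The choice $\theta=T^{-5/4}$ gives (\ref{eq_appM}).
\end{proof}

What remains is a statement about Brownian motion alone.

\begin{lemma}\label{lem_clt}
For each $\tau>0$ we have $\sqrt\varepsilon\,z_{t/\varepsilon}\Rightarrow\kappa B_t$ in $C([0,\tau],\mathbb{C})$ as $\varepsilon\to0$.
\end{lemma}

\begin{proof}
By (\ref{eq_dec}) it suffices to show that $J^\varepsilon_t=\sqrt\varepsilon J_{t/\varepsilon}\Rightarrow B_t$. These processes start at $0$ and obey $\E|J^\varepsilon_t-J^\varepsilon_s|^4\le3(t-s)^2$. They are therefore tight, by Kolmogorov's criterion \cite[Ch.~XIII, \S1]{RY}.

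To identify the finite-dimensional distributions, let $g$ be a complex step function on $[0,\tau]$ with $L^2$-norm $\|g\|$, and let $L=\re\int_0^\tau g\,\dd J^\varepsilon$. This It\^o integral has quadratic variation
\[
q=\varepsilon\int_0^{\tau/\varepsilon}\bigl(\re(g(\varepsilon s)\ee^{\ii\phi_s})\bigr)^2\dd s=\frac{\|g\|^2}{2}+\frac\varepsilon2\re\int_0^{\tau/\varepsilon}g(\varepsilon s)^2\ee^{2\ii\phi_s}\dd s\,.
\]
Since $|\E\ee^{2\ii(\phi_s-\phi_u)}|=\ee^{-2\gamma^2|s-u|}$, the last term has second moment at most $\varepsilon\tau\gamma^{-2}\sup|g|^4$. Thus $q\to\|g\|^2/2$ in probability. Moreover $0\le q\le\|g\|^2$. So $\ee^{\ii L+q/2}$ is the final value of a bounded exponential martingale, and has mean $1$. It follows that
\[
\bigl|\ee^{\|g\|^2/4}\,\E\ee^{\ii L}-1\bigr|\le\E\bigl|\ee^{\|g\|^2/4}-\ee^{q/2}\bigr|\to0\,.
\]
The limit $\ee^{-\|g\|^2/4}$ of $\E\ee^{\ii L}$ equals $\E\exp(\ii\re\int_0^\tau g\,\dd B)$, as required.
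\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop_limit}]
It suffices to test against bounded Lipschitz functions. We may also assume $\psi\in\cS$, since $\cS$ is dense and $\|f(\cdot)\|\le\sup|f|$ for the operators concerned, uniformly in $\varepsilon$.

If $f$ is $1$-Lipschitz on $\mathbb{R}$, then $x\mapsto f(\varepsilon x)$ is $\varepsilon$-Lipschitz. If $F$ is $1$-Lipschitz on $C[0,\tau]$, then $x\mapsto F(\varepsilon^2x_{\cdot/\varepsilon})$ is $\varepsilon^2$-Lipschitz on $C[0,\tau/\varepsilon]$. By Prop.~\ref{prop_approx} we may thus replace $\varepsilon N_{t/\varepsilon}$ and $\varepsilon^2\cM_{t/\varepsilon}$ by
\[
|\sqrt\varepsilon\,z_{t/\varepsilon}|^2\qquad\text{and}\qquad\varepsilon^2Y_{t/\varepsilon}=2\gamma\int_0^t|\sqrt\varepsilon\,z_{s/\varepsilon}|^2\dd s\,,
\]
with errors $O(\varepsilon^{1/2})$ and $O(\varepsilon^{1/4})$, respectively. Both are continuous functions of the path $\sqrt\varepsilon\,z_{\cdot/\varepsilon}$, so Lemma~\ref{lem_clt} gives (\ref{eq_limN}, \ref{eq_limM}). Finally, division by $2\gamma t$ is continuous from $C[0,\tau]$ to $C(I)$ for compact $I\subset(0,\tau]$. It takes (\ref{eq_limM}) to (\ref{eq_limP}).
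\end{proof}

\end{document}
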